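\documentclass[reqno]{amsart}

\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}

\theoremstyle{definition}
\newtheorem{defn}{Definition}

\begin{document}

\title[Essential surfaces from capped punctured tori]{Longitudinal essential surfaces of all positive genera from capped punctured tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nogueira found infinitely many knot exteriors in which every compact connected orientable surface of positive genus with boundary embeds as a longitudinal essential surface. We give a short elementary proof of his theorem. We obtain the surfaces from a punctured torus by capping off some of its boundary components with genus one Seifert surfaces. The proof that they are essential comes down to the fact that $a^2b^{-2}$ is not a square in a free group.
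\end{abstract}

\maketitle

\section{Introduction}

A single knot exterior may contain essential surfaces of infinitely many topological types. Lyon \cite{Lyon} gave a genus one knot with incompressible Seifert surfaces of unbounded genus, and Gustafson \cite{Gustafson} gave such a knot without companions. For the meridional slope, Nogueira realized every genus in one exterior, first with two boundary components \cite{N-15} and then with any positive even number \cite{N-18}. More recently he treated the longitudinal slope, and our purpose is to give a simpler proof of that result.

\begin{thm}[Nogueira, \cite{N-25}]\label{main}
Infinitely many knots $K\subset S^3$ have the following property. For all $g\geq 1$ and $n\geq 1$, the exterior $E(K)$ contains a connected orientable essential surface of genus $g$ whose boundary consists of $n$ longitudes.
\end{thm}

Genus zero is excluded for non-trivial knots by work of Gabai \cite{Gabai}. When the knot is allowed to vary, Eudave-Mu\~noz \cite{Eudave} realized every odd number of boundary components, and Ozawa and Rodr\'iguez-Viorato \cite{ORV} realized every positive even number together with any denominator of the boundary slope.

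The only earlier proof of Theorem \ref{main} that we know is the one in \cite{N-25}. It takes its genus from the meridional surfaces of \cite{N-15}, which lie in the exterior of a specially built companion knot and are shown to be essential with branched surfaces. It then places each of them in a further branched surface, with nine sectors, and verifies the hypotheses of a theorem of Oertel \cite{Oertel}. Both steps are absent from our proof. We take a torus with $n+g-1$ punctures and cap off $g-1$ of them with parallel copies of a genus one Seifert surface. The companion torus cuts the result into decomposing annuli and copies of two fixed planar surfaces, so a single computation, independent of $g$ and $n$, shows that it is essential. Any knot with at least three prime summands can serve as the companion.

Several ideas are taken from \cite{N-25}, although none of its results is used. Our knots are modelled on its square doubles of composite knots. The punctured tori, which are cyclic chains of pairs of pants and decomposing annuli, are a version of its genus one surfaces, and we distinguish the knots by bridge number as is done there. The use of connected sums and their satellites to obtain high genus goes back to \cite{Lyon}, and joining boundary components by nested annuli is the usual tubing operation (see, for instance, \cite{Oertel-star}). What we add is the capping construction and Lemma \ref{lemma:pattern}, which makes it work.

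Section \ref{section:satellite} defines the knots and the pieces of the surfaces. Section \ref{section:tori} assembles the punctured tori, and Section \ref{section:surfaces} caps them off and proves Theorem \ref{main}. Section \ref{section:disjoint} recovers the extension to families of disjoint surfaces that is also given in \cite{N-25}.

All manifolds are smooth, compact and orientable, with corners rounded. A \textit{longitude} is a curve of slope $0$. A properly embedded surface is \textit{essential} if it is incompressible, boundary incompressible and not boundary parallel. We use two textbook facts (see \cite{Hempel}, \cite[\S1]{Waldhausen} and \cite{Hatcher}).

\begin{itemize}
\item[(i)] A connected surface other than a disk or a sphere, properly embedded in a $3$-manifold or contained in its boundary, is incompressible if and only if it is $\pi_1$-injective. If $3$-manifolds are glued, to each other or to themselves, along disjoint $\pi_1$-injective surfaces in their boundaries, then each is $\pi_1$-injective in the result.
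\item[(ii)] In an irreducible $3$-manifold bounded by tori, a connected incompressible surface with non-empty boundary, other than a disk, is either essential or a boundary parallel annulus.
\end{itemize}

\section{A satellite of a composite knot}\label{section:satellite}

Let $J$ be a knot with at least three prime summands, let $V$ be a tubular neighborhood of $J$, and let $T=\partial V$. Choose disjoint balls $B_1,B_2,B_3$, each meeting $J$ in one knotted arc, and let $A_i=\partial B_i\cap E(J)$ be the corresponding decomposing annuli. The core of $A_i$ is a meridian of $J$, so $A_i$ is incompressible. It cuts $E(J)$ into the exteriors of two non-trivial knots, neither of which is a solid torus, so it is not boundary parallel. By (ii), each $A_i$ is essential in $E(J)$.

Write $V=R\times[-1,1]$, where $R$ is the annulus $[0,1]\times\mathbb{R}/\mathbb{Z}$, and identify $R$ with $R\times\{0\}$. For $\theta\in\mathbb{R}/\mathbb{Z}$ let $\rho_\theta=[0,1]\times\{\theta\}$, and let $\mu_\theta\subset T$ be the meridian bounding the disk $\rho_\theta\times[-1,1]$. The spanning arc
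\[
\tau=\{(r,\,3r/2) : 0\leq r\leq 1\}\subset R
\]
makes one and a half turns and runs from $\mu_0$ to $\mu_{1/2}$. It crosses $\rho_{1/4}$ twice in the same direction and $\rho_{3/4}$ once. (See Figure \ref{figure}(a).)

Thicken the graph $\Gamma=\mu_0\cup\tau\cup\mu_{1/2}$ to a thin pair of pants $P\subset V$: each of the two meridians becomes an annulus with that meridian as one boundary component and otherwise interior to $V$, and $\tau$ becomes a band joining these annuli. Adding a half twist to the band if necessary, we arrange that $P$ has the following property.
\begin{itemize}
\item[$(*)$] An orientation of the surface induces opposite directions on its two boundary meridians in $T$.
\end{itemize}
The annuli $A_i$ also satisfy $(*)$, because a meridian has infinite order in $H_1(E(J))$.

\begin{defn}
The knot $K=K(J)$ is the component of $\partial P$ in the interior of $V$.
\end{defn}

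The knot depends on the choices made, and any of them will do. Let $W=V-\operatorname{int}N(K)$, so that $E(K)=W\cup_T E(J)$, and write $P$ also for $P\cap W$. Let $U$ be a regular neighborhood of $P\cup\partial N(K)$ in $W$, and let $Q$ be its frontier. Thus $Q$ consists of a copy of $P$ on each side of $P$, joined by an annulus that goes around $K$. It is a sphere with four holes, and its boundary lies in $T$.

\begin{lem}\label{lemma:pattern}
The surfaces $P$ and $Q$ are essential in $W$, and $T$ is incompressible in $E(K)$.
\end{lem}

\begin{proof}
Let $X$ be the closure of $W-U$. This is the exterior of $\Gamma$ in $V$, and $Q$ is the complement in $\partial X$ of two open annuli with cores $d=\mu_{1/4}$ and $d'=\mu_{3/4}$. As $\mu_0$ and $\mu_{1/2}$ lie in $\partial V$, removing their neighborhoods only digs two grooves in the boundary. So we may identify $X$ with the exterior of $\tau$ in $V$, keeping $d$ and $d'$ fixed.

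Now $R\cap X$ is a disk, namely $R$ cut along $\tau$, and it splits $X$ into an upper and a lower solid torus. Hence $X$ is a genus two handlebody, and $\pi_1(X)$ is free on the cores $a,b$ of these solid tori, oriented in the same direction. The upper and lower halves of $d$ project to $\rho_{1/4}$, in opposite directions. Closing up $\rho_{1/4}$ with a path in the disk $R\cap X$ gives a loop that crosses $\tau$ twice in the same direction, and so goes twice around $R$. The same reasoning applies to $d'$, with one crossing. Therefore, up to conjugacy and inversion,
\[
d=a^2b^{-2},\qquad d'=ab^{-1}.
\]

Suppose that $D\subset X$ is a compressing disk for $Q$. Its boundary does not bound a disk in $\partial X$, since that disk would contain $d$ or $d'$. So $D$ cuts $X$ into one or two solid tori, one of which contains $d$. It follows that $a^2b^{-2}=w^e$, where $w$ belongs to a basis of $\pi_1(X)$, and abelianizing gives $e=\pm2$. But $a^2b^{-2}$ is not a square, because it is a cyclically reduced word whose two halves differ. Hence $Q$ is $\pi_1$-injective in $X$, and so are the two copies of $P$ in $Q$.

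Cutting $U$ along $P$ gives a collar $Q\times I$. So $W$ is obtained from $X$, with this collar added, by gluing the two copies of $P$ together. By (i), $\pi_1(X)$ injects into $\pi_1(W)$, and thus $P$ and $Q$ are incompressible in $W$.

The kernel of $\pi_1(T)\to\pi_1(V)$ is generated by $d$, which has infinite order in $\pi_1(X)\leq\pi_1(W)$. Hence $T$ is incompressible in $W$, and then also in $E(K)$, as $J$ is non-trivial. In particular $K$ lies in no ball in $V$, so $W$ is irreducible. By (ii), $P$ and $Q$ are essential.
\end{proof}

\begin{figure}[htbp]
\centering
\begin{tikzpicture}[font=\scriptsize]
\draw (0,0) rectangle (3.6,2.4);
\draw[very thick] (0,0) -- (3.6,1.6);
\draw[very thick] (0,1.6) -- (1.8,2.4);
\draw[dashed] (0.9,0) -- (0.9,2.4);
\draw[dashed] (2.7,0) -- (2.7,2.4);
\node[above] at (0.9,2.4) {$\rho_{1/4}$};
\node[above] at (2.7,2.4) {$\rho_{3/4}$};
\node at (1.8,1.05) {$\tau$};
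\node at (1.8,-0.7) {(a)};
\begin{scope}[shift={(4.6,1.4)},scale=0.65]
\draw[dashed] (0.4,0) -- (8.6,0) node[right] {$T$};
\draw[thick] (1.5,0) circle (0.5);
\draw[thick] (4,0) arc (0:180:0.5);
\draw[thick] (8,0) arc (0:180:1.5);
\draw[thick] (7,0) arc (0:180:0.5);
\draw[thick] (3,0) arc (180:360:2.5);
\draw[thick] (4,0) arc (180:360:1.5);
\draw[thick] (5,0) arc (180:360:0.5);
\foreach \t in {1,...,8} {\fill (\t,0) circle (0.08);}
\node at (1.5,0.85) {$A_1$};
\node at (3.5,0.85) {$A_2$};
\node at (6.5,0.85) {$A_3$};
\node at (6.5,1.85) {$A_3$};
\node at (1.5,-0.85) {$P_1$};
\node at (5.5,-0.85) {$P_4$};
\node at (5.5,-1.85) {$P_3$};
\node at (5.5,-2.85) {$P_2$};
\node at (9,1.2) {$E(J)$};
\node at (9,-1.2) {$W$};
\end{scope}
\node at (6.8,-0.7) {(b)};
\end{tikzpicture}
\caption{(a) The annulus $R$, cut along $\rho_0$. (b) The gluing pattern of Lemma \ref{lemma:tori} for $m=1$ and $k=3$. Each dot stands for a meridian in $T$.}
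\label{figure}
\end{figure}

\section{Longitudinal punctured tori in the satellite exterior}\label{section:tori}

Given $m\geq0$ and $k\geq1$, let $P_1,\dots,P_{m+k}$ be parallel copies of $P$ in $W$, numbered consecutively.

\begin{lem}\label{lemma:tori}
By adding disjoint essential annuli in $E(J)$ to these copies, one obtains disjoint connected orientable surfaces $S_1,\dots,S_m,G$ of genus one, properly embedded in $E(K)$, with
\[
S_i\cap W=P_i,\qquad G\cap W=P_{m+1}\cup\dots\cup P_{m+k}.
\]
Each $S_i$ is bounded by one longitude, and $G$ by $k$ longitudes.
\end{lem}

\begin{proof}
Let $x_i$ and $y_i$ be the copies of $\mu_0$ and $\mu_{1/2}$ in $\partial P_i$. By $(*)$, a normal field to $P$ points in opposite $\theta$-directions along $\mu_0$ and $\mu_{1/2}$. So these curves occur in $T$ in the cyclic order $x_{m+k},\dots,x_1,y_1,\dots,y_{m+k}$. Rename the curves $y_{m+1},\dots,y_{m+k},x_{m+k},\dots,x_{m+1}$ as $z_1,\dots,z_{2k}$, with indices modulo $2k$, and divide the cyclic sequence into three blocks:
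\[
(x_m,\dots,x_1,y_1,\dots,y_m),\qquad (z_1,z_2),\qquad (z_3,\dots,z_{2k}).
\]
Take $m$ parallel copies of $A_1$, one copy of $A_2$ and $k-1$ parallel copies of $A_3$. Their boundaries also form three blocks of consecutive meridians, of sizes $2m$, $2$ and $2k-2$. We may assume that the balls $B_i$ are numbered in the same cyclic order as the blocks, and then an isotopy of $E(J)$ matches these meridians with the ones above. In each block the annuli join the first curve to the last, the second to the next to last, and so on. (See Figure \ref{figure}(b).)

For $i\leq m$ an annulus joins $x_i$ to $y_i$, and its union with $P_i$ is $S_i$. Let $G$ be the union of the remaining pieces. Its pairs of pants join $z_j$ to $z_{1-j}$, and its annuli join $z_j$ to $z_{3-j}$. Crossing a pair of pants and then an annulus thus leads from $z_j$ to $z_{j+2}$. Starting at $z_1$ we reach every curve of odd index, and every piece contains one such curve. So $G$ is a single cyclic chain of $k$ pairs of pants and $k$ annuli.

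Fix a direction for the meridians of $T$. By $(*)$ we can orient each piece of the chain so that it induces this direction on its outgoing curve and the opposite one on its incoming curve. These orientations fit together, so $G$ is orientable. It has $k$ boundary components and Euler characteristic $-k$, so its genus is one. The same argument applies to each $S_i$. Finally, for $k=1$ the surface $G$ is a Seifert surface, which shows that $P\cap\partial N(K)$ is a longitude.
\end{proof}

\section{Longitudinal essential surfaces from punctured tori}\label{section:surfaces}

Given $g\geq1$ and $n\geq1$, apply Lemma \ref{lemma:tori} with $m=g-1$ and $k=n+m$, so that there are $n+2m$ copies of $P$. For $i=1,\dots,m$ in turn, join the longitudes of $P_i$ and $P_{n+2m+1-i}$ by the annulus of $\partial N(K)$ that misses the copies lying between them, and push this annulus into the interior of $W$, less deeply at each step. Call the resulting embedded surface $F_g^n$. We can describe it in two ways.

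First, the $i$-th annulus joins $\partial S_i$ to a boundary component of $G$. So $F_g^n$ is the torus $G$ with $m$ of its $n+m$ punctures capped off by once-punctured tori. It is therefore connected and orientable, it has genus $m+1=g$, and its boundary consists of $n$ longitudes.

Second, the $i$-th annulus and the two copies of $P$ that it joins form a copy of $Q$. So $T$ cuts $F_g^n$ into $n$ copies of $P$, $m$ copies of $Q$, and copies of the annuli $A_i$. By Section \ref{section:satellite}, each of these pieces is essential on its side of $T$. The standard cut and paste argument now applies.

\begin{lem}\label{lemma:essential}
The surface $F=F_g^n$ is essential in $E(K)$.
\end{lem}

\begin{proof}
By (ii) it suffices to show that $F$ is incompressible. If it is not, choose a compressing disk $D$ transverse to $T$ that minimizes first $|\partial D\cap T|$ and then the number of components of $D\cap T$. As the pieces of $F$ are incompressible, $D\cap T$ is not empty.

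A circle of $D\cap T$ bounds a disk in $T$, by Lemma \ref{lemma:pattern}. This disk misses $F$, because its boundary does and $F\cap T$ consists of meridians. In particular it contains no arc of $D\cap T$. Surgering $D$ along an innermost such disk contradicts minimality, so $D\cap T$ consists of arcs.

An outermost arc cuts from $D$ a disk that lies on one side of $T$ and meets $F$ in an arc $\beta$ properly embedded in one piece. That piece is boundary incompressible, so $\beta$ and an arc of $F\cap T$ cobound a disk in it. Sliding $\partial D$ across this disk, by an ambient isotopy preserving $F$, reduces $|\partial D\cap T|$. This is again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For every $J$ with at least three prime summands, the surfaces $F_g^n$ show that $K(J)$ has the required property. It remains to see that infinitely many knots arise. Schubert proved that the bridge number satisfies $b(L\# L')=b(L)+b(L')-1$, and that a knot in $N(J)$ meeting every meridian disk has bridge number at least $b(J)$ \cite{Schubert, Schultens}. By Lemma \ref{lemma:pattern}, $K(J)$ meets every meridian disk of $V$. If $J$ is a sum of $t\geq3$ trefoils, then $b(K(J))\geq t+1$, which is unbounded.
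\end{proof}

For $g\geq2$ the construction and the proof of incompressibility also work with $n=0$. The torus $T$ is not boundary parallel, since $\pi_1(W)$ is not abelian. Hence each of these exteriors contains closed essential surfaces of all positive genera as well.

\section{Disjoint non-parallel surfaces of each topological type}\label{section:disjoint}

The surface $F_g^n$ uses the annulus $A_2$ exactly once. Varying this annulus, as in \cite[Section 5]{N-25}, gives the other result of that paper.

\begin{thm}[Nogueira, \cite{N-25}]\label{theorem:disjoint}
Let $s\geq1$. For infinitely many knots $K$ and all $g,n\geq1$, the exterior $E(K)$ contains $s$ disjoint, pairwise non-parallel, connected orientable essential surfaces of genus $g$, each bounded by $n$ longitudes.
\end{thm}

\begin{proof}
Let $J$ be a sum of at least $s+3$ trefoils. As above, there are infinitely many knots $K(J)$ of this form. Choose $B_1$ and $B_3$ to contain one summand each and $B_2$ to contain $s$, so that some summand lies outside all three. Choose nested balls $C_1\subset\dots\subset C_s=B_2$ with disjoint boundaries, where $C_i$ meets $J$ in one arc with $i$ summands.

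Take $s$ parallel copies of $F_g^n$, and replace the $s$ parallel copies of $A_2$ in them by the annuli $\partial C_i\cap E(J)$, isotoped to have the same boundary curves. The new surfaces are disjoint. Each is the surface $F_g^n$ constructed with some $C_i$ in place of $B_2$, so it is essential and has the required type.

Let $F'$ and $F''$ be two of them, and cut $E(J)$ along $F'\cup F''$. Each of the two components adjacent to the new annulus of $F'$ contains the exterior of a trefoil summand, and hence a torus that is $\pi_1$-injective in $E(K)$. A product region between $F'$ and $F''$ would contain one of these components. This is impossible, since the fundamental group of such a region is free.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Eudave} M. Eudave-Mu\~noz, \textit{On knots with icon surfaces}, Osaka J. Math. \textbf{50} (2013), 271--285.

\bibitem{Gabai} D. Gabai, \textit{Foliations and the topology of $3$-manifolds. III}, J. Differential Geom. \textbf{26} (1987), 479--536.

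\bibitem{Gustafson} R. F. Gustafson, \textit{A simple genus one knot with incompressible spanning surfaces of arbitrarily high genus}, Pacific J. Math. \textbf{96} (1981), 81--98.

\bibitem{Hatcher} A. Hatcher, \textit{Notes on basic $3$-manifold topology}, lecture notes, Cornell University.

\bibitem{Hempel} J. Hempel, \textit{$3$-Manifolds}, Ann. of Math. Studies 86, Princeton University Press, 1976.

\bibitem{Lyon} H. C. Lyon, \textit{Incompressible surfaces in knot spaces}, Trans. Amer. Math. Soc. \textbf{157} (1971), 53--62.

\bibitem{N-15} J. M. Nogueira, \textit{Prime knot complements with meridional essential surfaces of arbitrarily high genus}, Topology Appl. \textbf{194} (2015); arXiv:1706.03719.

\bibitem{N-18} J. M. Nogueira, \textit{Knot exteriors with all possible meridional essential surfaces}, Israel J. Math. \textbf{225} (2018), 909--924.

\bibitem{N-25} J. M. Nogueira, \textit{Knot exteriors with all compact surfaces of positive genus essentially embedded}, arXiv:2508.17504 (2025).

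\bibitem{Oertel-star} U. Oertel, \textit{Closed incompressible surfaces in complements of star links}, Pacific J. Math. \textbf{111} (1984), 209--230.

\bibitem{Oertel} U. Oertel, \textit{Incompressible branched surfaces}, Invent. Math. \textbf{76} (1984), 385--410.

\bibitem{ORV} M. Ozawa and J. Rodr\'iguez-Viorato, \textit{The realization problem of essential surfaces in knot exteriors}, arXiv:2602.17139 (2026).

\bibitem{Schubert} H. Schubert, \textit{\"Uber eine numerische Knoteninvariante}, Math. Z. \textbf{61} (1954), 245--288.

\bibitem{Schultens} J. Schultens, \textit{Additivity of bridge numbers of knots}, Math. Proc. Cambridge Philos. Soc. \textbf{135} (2003), 539--544.

\bibitem{Waldhausen} F. Waldhausen, \textit{Eine Klasse von $3$-dimensionalen Mannigfaltigkeiten. I}, Invent. Math. \textbf{3} (1967), 308--333.

\end{thebibliography}

\end{document}
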